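\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\Ahat}{\widehat{A}}
\newcommand{\NT}{\mathrm{NT}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\pair}[2]{\langle #1,#2 \rangle}
\newcommand{\hgt}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Tr}{Tr}

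\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textnormal{(\alph{enumi})}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}

\begin{document}

\title[Regulators in characteristic $p$]{Regulators of canonical heights
in characteristic~$p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an ordinary abelian variety over $k=\FF_q(t)$, for instance
the restriction of scalars of an ordinary elliptic curve over a finite
separable extension of~$k$. At a finite place $v$ of ordinary reduction,
the canonical height pairing on $A(k)$ takes values in a group of
$1$-units of infinite rank. Composing it with an explicit $p$-adic
logarithm, we obtain a regulator in a finite extension of~$\QQ_p$. We
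prove that this regulator is non-zero, with valuation bounded above, for
all but finitely many~$v$. For explicit $\QQ_p$-valued heights we prove
non-degeneracy at a set of places of density one. At every ordinary
place we also determine all algebraic relations among the heights.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

The purpose of this paper is to attach a determinant to the canonical
height pairings in characteristic~$p$ studied by
Papanikolas~\cite{pap00}, and to prove that it does not vanish. The
corresponding statement for cyclotomic $p$-adic heights over number
fields is a conjecture of Schneider~\cite{schn82}. It is known in few
cases, such as that of CM elliptic curves of rank one
over~$\QQ$~\cite{bert82}. We prove a function field counterpart at all
but finitely many places, in any dimension and any rank.

The following notation is used throughout. The prime $p$ is arbitrary,
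$q$ is a power of~$p$, and $k=\FF_q(t)$. We put
$G=\Gal(k^\sep/k)=\Aut(\overline k/k)$ and write $u'$ for $du/dt$. A
place $v$ has completion~$k_v$, valuation ring~$\OO_v$, residue
field~$\FF_v$ and group of $1$-units~$U^1(k_v)$, and we fix an embedding
$\iota_v\colon\overline k\to\overline{k_v}\subset\CC_v$. For $v$ finite,
$\pi_v\in\FF_q[t]$ is the monic prime, $\theta_v\in\FF_v\subset\OO_v$ is
the residue of~$t$, and $R_v$ is the valuation ring of the maximal
unramified extension of~$k_v$. Witt vectors are denoted by $W$ and
Teichm\"uller representatives by~$[\,\cdot\,]$.

We fix a polarized ordinary abelian variety~$A/k$. A place $v$ is called
\emph{ordinary} if, over some finite separable extension of~$k_v$, the
identity component of the special fiber of the N\'eron model is an
extension of an ordinary abelian variety by a torus. All but finitely
many places are ordinary. At each of them the construction of Mazur and
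Tate~\cite{maztat83} gives a pairing $\pair{\cdot}{\cdot}_v$ on~$A(k)$,
with values in $U^1(k_v)\otimes\QQ$ if $v$ is finite. The pairings
of~\cite{pap00} on $E(K)$ are the case $A=\mathrm{Res}_{K/k}E$.

Papanikolas proved that $\pair{P}{Q}_v\neq1$ whenever the N\'eron-Tate
pairing $\pair{P}{Q}_\NT$ is non-zero, and deduced that the pairing on
$E(K)\otimes\ZZ_p$ has torsion kernel \cite[\S8]{pap00}; see
\cite{pap02} for the application to universal norms. He assumes that $p$
is odd, that $E$ is defined over $k$ and is ordinary at $\infty$ as well
as~$v$, that $K/k$ is Galois, and that the Galois action on the $p$-adic
Tate module is surjective. There are further conditions on the
reductions above $v$ and~$\infty$. He observes that one would rather
have the non-vanishing of a determinant, and that it is not clear how to
formulate this for a multiplicative pairing.

We formulate it as follows. For $v$ finite there is a unique continuous
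homomorphism $\log_v\colon\OO_v^\times\to W(\FF_v)$ which is given on
polynomials prime to $v$ by
\begin{equation} \label{eqn:logv}
  \log_v\Bigl(c\prod_i(t-\alpha_i)\Bigr)
  =\sum_i\log_p\bigl([\theta_v]-[\alpha_i]\bigr),
\end{equation}
where $\log_p$ is the usual $p$-adic logarithm
(Section~\ref{sec:log}). By class field theory it cuts out a
$\ZZ_p^d$-extension inside the Carlitz cyclotomic tower at~$v$; for the
Iwasawa theory of such extensions see~\cite{tan26}. Our main result,
Theorem~\ref{thm:reg}, says that for linearly independent points
$P_1,\dots,P_r\in A(k)$,
$$
  \det\bigl(\log_v\pair{P_i}{P_j}_v\bigr)\neq0
  \quad\text{for all but finitely many $v$,}
$$
and that outside the exceptional set the $p$-adic valuation of this
determinant is bounded above. No further hypothesis is made on $A$ or on
its reduction at~$\infty$. The same holds for any non-zero polynomial in
the heights (Theorem~\ref{thm:poly}). In Section~\ref{sec:scalar} we
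take traces down to~$\QQ_p$, which amounts to passing to explicit
$\ZZ_p$-extensions, and prove non-degeneracy for a set of $v$ of density
one.

Two further results hold without exceptional places
(Theorem~\ref{thm:indep}). All algebraic relations over $\overline k$
among the values $\pair{P}{Q}_v$ follow from bilinearity, symmetry and
functoriality. There is also a constant~$c$, independent of the finite
ordinary place $v$ and of the points, such that
\begin{equation} \label{eqn:liou}
  \ord_v\bigl(\pair{P}{Q}_v-1\bigr)\leq c\,|\pair{P}{Q}_\NT|_p^{-1}
  \qquad\text{if }\pair{P}{Q}_\NT\neq0.
\end{equation}
This is a quantitative form of Papanikolas's theorem, free of his
auxiliary hypotheses.

Our starting point is his observation that heights are algebraic modulo
$p^n$-th powers, so that they can be moved by the Galois group of a
Verschiebung descent. In Section~\ref{sec:formula} we use it to place the
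heights at \emph{all} places in one finite-dimensional representation
of~$G$, which is studied in Sections~\ref{sec:kummer}
and~\ref{sec:indep}. The logarithms of its elements are Witt vectors
over $\overline k$ satisfying difference equations of Mahler type. These
equations show that the regulator is non-zero as a Witt vector, and
finite-dimensionality lets us specialize it at almost every~$v$.

Some exception is unavoidable in Theorem~\ref{thm:reg}, since $\log_v$
is identically zero when $\pi_v=t$. We do not know whether this is the
only ordinary place at which the regulator can vanish.

\section{Canonical heights} \label{sec:can}

Let $\lambda\colon A\to A^\vee$ be the polarization, $\dagger$ its Rosati
involution, and $B$ the pull-back of the Poincar\'e biextension by
$1\times\lambda$. Thus $B$ is a $\GG_m$-torsor over $A\times A$ with two
partial group laws. For $b\in B$ above $(P,Q)$ these give a point
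$[m,n]b$ above $(mP,nQ)$, and $[m,n](ab)=a^{mn}[m,n]b$ for $a\in\GG_m$.
Two points in the same fiber have a ratio in~$\GG_m$. By a
\emph{splitting} we mean a function on $B$ which is a homomorphism for
both laws. We need two of them, taken from \cite[\S\S1, 3]{maztat83}.

At every place $w$ there is the N\'eron splitting
$\nu_w\colon B(\overline{k_w})\to\QQ$, which satisfies
$\nu_w(ab)=\ord_w(a)+\nu_w(b)$. At a place of good reduction it is the
valuation defined by the extension of $B$ to the abelian scheme. The
values of the $\nu_w$ on $B(k)$ have a common denominator. For
$b\in B(k)$ above $(P,Q)$, the finite sum
$$
  \pair{P}{Q}_\NT=\sum_w\deg(w)\,\nu_w(b)
$$
is the N\'eron-Tate pairing, which is positive definite on
$A(k)\otimes\QQ$.

Let $v$ be ordinary, and let $F/k_v$ be an extension as in the
definition. The formal group $\Ahat$ of the N\'eron model over $F$ is of
multiplicative type, and the biextension has a unique trivialization over
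$\Ahat\times\Ahat$. For every finite extension $F'/F$, separable or not,
this gives a splitting $\psi_v$ with values in $F'^\times$ on the part of
$B(F')$ above $\Ahat\times\Ahat$. It satisfies $\psi_v(ab)=a\psi_v(b)$
and $\ord_v\circ\psi_v=\nu_v$. Putting
$\psi_v(b)=\psi_v([m,m]b)^{1/m^2}$ for sufficiently divisible~$m$, and
using Galois invariance, we get a splitting
$B(k_v)\to k_v^\times\otimes\QQ$.

For $b\in B(k)$ above $(P,Q)$ we now set
\begin{equation} \label{eqn:def}
  g(b)=\prod_{w\neq\infty}\pi_w^{\nu_w(b)}\in k^\times\otimes\QQ,
  \qquad
  \pair{P}{Q}_v=\frac{g(b)}{\psi_v(b)}\in k_v^\times\otimes\QQ.
\end{equation}
The quotient does not depend on~$b$. We regard it as an element of
$\CC_v^\times$ defined up to a root of unity. For $v$ finite it lies in
the $\QQ_p$-vector space $U^1(k_v)\otimes\QQ$, and we represent it by a
$1$-unit of~$\CC_v$.

Isomorphisms of biextensions respect the two splittings. Hence
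$\pair{\cdot}{\cdot}_v$ and $\pair{\cdot}{\cdot}_\NT$ factor through the
finite-dimensional $\QQ$-vector space
$$
  S=\mathrm{Sym}^2\bigl(A(k)\otimes\QQ\bigr)\big/
  \bigl\langle\,\alpha P\cdot Q-P\cdot\alpha^\dagger Q:
  \alpha\in\End(A)\otimes\QQ\,\bigr\rangle .
$$
We write $\xi\mapsto\hgt{\xi}_v$ for the induced homomorphism on~$S$.
For $v$ finite it extends linearly to $S_p=S\otimes\QQ_p$.

\begin{rmk}
For a principally polarized elliptic curve, an invariant differential
identifies the restriction of $B$ to the diagonal with~$\OO(2(O))$. The
section $1$ then gives a point $b_P$ above $(P,P)$ for $P\neq O$, and on
the formal group $\psi_v(b_P)$ is the square of the Mazur-Tate sigma
function~\cite{maztat91}. Thus (\ref{eqn:def}) is the definition of
\cite[\S5]{pap00} when $K=k$. In general $\mathrm{Res}_{K/k}E$ becomes
the product of the conjugates of $E$ over~$k^\sep$. This accounts for the
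norm taken there, and (\ref{eqn:def}) is the $[K:k]$-th power of the
pairing of~\cite{pap00}.
\end{rmk}

\section{A formula valid at all places} \label{sec:formula}

Let $L^0=\varprojlim\,(k^\sep)^\times/(k^\sep)^{\times p^n}$, written
additively. It is a torsion-free, $p$-adically complete $\ZZ_p$-module,
and we give $L=L^0\otimes\QQ$ the $p$-adic norm with unit ball~$L^0$.
Define $L_v$ in the same way from~$k_v^\sep$. The element $t$ is a
$p$-basis of each of $k^\sep$, $k_v$ and $k_v^\sep$, so in each of these
fields the $p$-th powers are the elements with derivative zero. It
follows that $\iota_v\colon L\to L_v$ is an isometry and that
$k_v^\times\otimes\QQ$ embeds in~$L_v$.

Let $\widetilde A$ be the group of sequences $x=(x_n)_{n\geq0}$ in
$A(\overline k)$ with $x_0\in A(k)$ and $px_{n+1}=x_n$. The map
$x\mapsto x_n$ identifies $\widetilde A/p^n\widetilde A$ with the
$p^n$-torsion of $A(\overline k)/A(k)$, so the $p$-adic completion of
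$\widetilde A$ is the Tate module $T_p(A(\overline k)/A(k))$. Put
$$
  Y=T_p\bigl(A(\overline k)/A(k)\bigr)\otimes\QQ,\qquad
  Y^\sep=T_p\bigl(A(k^\sep)/A(k)\bigr)\otimes\QQ\subset Y,
$$
and put $V=T_pA(\overline k)\otimes\QQ$, $M=A(k)\otimes\QQ_p$ and
$D=\End(A)\otimes\QQ_p$. Since $A(k)$ is finitely generated,
$x\mapsto x_0$ gives an exact sequence of finite-dimensional
$D[G]$-modules
\begin{equation} \label{eqn:Y}
  0\to V\to Y\to M\to0.
\end{equation}
The next proposition puts the congruences of \cite[\S7]{pap00} in a form
that does not depend on the place.

\begin{prop} \label{prop:H}
There is a symmetric, $\QQ_p$-bilinear, $G$-equivariant map
$H\colon Y\times Y\to L$ with $H(\alpha x,y)=H(x,\alpha^\dagger y)$ for
$\alpha\in D$, and with the following properties.
\begin{enumerate}
\item For each ordinary $v$ there is a $D$-linear section
$s_v\colon M\to Y$ of~\textup{(\ref{eqn:Y})}, fixed by the decomposition
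group at~$v$, such that
$$
  \pair{P}{Q}_v=\iota_vH(s_vP,s_vQ)\qquad\text{for all }P,Q\in A(k).
$$
\item If $A$ has good ordinary reduction at the finite place~$v$, then
$Y$ is unramified at~$v$, and $\iota_vH$ takes values in
$\bigl(\varprojlim R_v^\times/R_v^{\times p^n}\bigr)\otimes\QQ$.
\item If $H(y,V)=0$, then $y\in Y^\sep$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $k_n=(k^\sep)^{1/p^n}$. The Verschiebung of $A$ is \'etale, so
$x_n\in A(k_n)$ for all $x\in\widetilde A$. For a smooth commutative
group $J$ over a field $F$ we have $pJ(F^{1/p})\subset J(F)$, because $p$
factors through Frobenius. Let $c\in B(k_{n+1})$ lie above $(P,Q)$.
Applying this remark first to~$A$, and then to the group
$B|_{A\times\{pQ\}}$, which is defined over~$k_n$, we see that
$[p,p]c\in B(k_n)$.

Given $x,y\in\widetilde A$, choose $b\in B(k)$ above $(x_0,y_0)$ and
$c\in B(k_n)$ above $(x_n,y_n)$. Then
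$$
  \Psi_n=b/[p^n,p^n]c\in(k^\sep)^\times .
$$
Changing $c$ multiplies $\Psi_n$ by the $p^{2n}$-th power of an element
of~$k_n$, which is a $p^n$-th power in~$k^\sep$. If $c$ is a choice at
level $n+1$, then $[p,p]c$ is a choice at level~$n$. So the $\Psi_n$
define an element $\Psi\in L^0$, and we let $H(x,y)\in L$ be the class of
$g(b)/\Psi$. This is independent of~$b$, biadditive and $G$-equivariant.
It is functorial in the biextension, which gives the symmetry and the
rule for~$\alpha$. Its values have a common denominator, so it extends
to~$Y$.

(a) The Verschiebung of $\Ahat$ is an isomorphism. Hence a point
$P\in A(k)$ lying in $\Ahat(F)$ has a unique lift $s_vP\in\widetilde A$
all of whose terms are sent by $\iota_v$ into the formal group, the
$n$-th term being sent into $\Ahat(F^{1/p^n})$. Such $P$ form a subgroup
of finite index, so $s_v$ extends to~$M$. By uniqueness it commutes with
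endomorphisms and is fixed by the decomposition group. To compute
$\iota_v\Psi_n$ for $(s_vP,s_vQ)$ we may take $c\in B(F^{1/p^n})$. Then
$$
  \psi_v(b)=\bigl(b/[p^n,p^n]c\bigr)\,\psi_v(c)^{p^{2n}},
$$
and the last factor is a $p^n$-th power in~$F$. Thus
$\iota_v\Psi=\psi_v(b)$.

(b) The Verschiebung of the abelian scheme is finite \'etale, so $x_n$
and $y_n$ are points over~$R_v^{1/p^n}$. We may take $c$ over this ring,
with $\nu_v(b)=\nu_v(c)=0$. Then $g(b)$ and $\Psi_n$ are units at~$v$.

(c) Let $y\in\widetilde A$ and $x\in T_pA(\overline k)$. Compute $H(y,x)$
with $b$ the neutral point above $(y_0,0)$, so that $g(b)=1$. We find
that $H(y,x)$ lies in $L^0$ and is represented modulo $p^n$ by $a^{p^n}$,
where $a=[1,p^n]c\in k_n^\times$ for $c$ above $(y_n,x_n)$. Up to
inversion, $a$ is the class of the fiber at $y_n$ of the
$\mu_{p^n}$-torsor
$$
  \{c\in B|_{A\times\{x_n\}}:[1,p^n]c=1\}.
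$$
The Frobenius isogeny $A^{(p^{-n})}\to A$ over $k_n$ has a split
multiplicative kernel with character group $A^\vee(\overline k)[p^n]$. By
the duality of isogenies, the torsor above is the push-out of this
isogeny along the character $\pm\lambda(x_n)$. So $a^{\pm1}$ is the value
at $\lambda(x_n)$ of the descent class
\begin{equation} \label{eqn:desc}
  \delta(y_n)\in\Hom\bigl(A^\vee(\overline k)[p^n],\,
  k_n^\times/k_n^{\times p^n}\bigr).
\end{equation}
The kernel of $\delta$ is the image of $A^{(p^{-n})}(k_n)$, which is
$A(k^\sep)$. These statements involve $y$ only modulo~$p^n$, so they hold
for all $y\in T_p(A(\overline k)/A(k))$. Let $p^m$ kill the cokernel of
$\lambda$ on Tate modules. If $H(y,V)=0$, then $\delta(p^my_n)=0$ for
all~$n$, and hence $y\in Y^\sep$.
\end{proof}

We write $\bt\in L^0$ for the class of~$t$, and $\sV\subset L$ for the
$\QQ_p$-span of $\bt$ and the values of~$H$. This is a finite-dimensional
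representation of~$G$.

\section{Kummer theory} \label{sec:kummer}

Let $X$ be the set of $D$-linear sections of~(\ref{eqn:Y}). It is an
affine space under $\vec X=\Hom_D(M,V)$, and $G$ acts on it by affine
maps. The following statement is of the kind proved by
Bashmakov~\cite{bash72} and Ribet~\cite{ribet79}. It takes the place of
the Verschiebung descent in \cite[\S8]{pap00}.

\begin{prop} \label{prop:kummer}
The Zariski closure of the image of any open subgroup of $G$ in the
affine group of $X$ contains all translations.
\end{prop}

\begin{cor} \label{cor:avg}
Let $G$ act linearly and isometrically on a finite-dimensional normed
$\QQ_p$-vector space~$\sU$, and let $F\colon X\to\sU$ be an equivariant
polynomial map of degree at most~$d$.
\begin{enumerate}
\item For every $s\in X$ and every open subgroup $G'\subset G$, the
affine span of $G'F(s)$ contains $F(X)$.
\item For $\phi\in\vec X$ there is a constant~$c$, depending on $\phi$
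and $d$ but not on $F$ or~$s$, such that
$\|F(s+\phi)\|\leq c\,\|F(s)\|$.
\item If $F$ is not identically zero, then $\inf_{s\in X}\|F(s)\|>0$.
\end{enumerate}
\end{cor}

The algebra $D$ is semisimple. Let $e\in D$ be the central idempotent for
which $(1-e)D$ is the annihilator of~$V$. It can happen that $e\neq1$,
for instance when $A$ is constant.

We first record what we use about $F$-isocrystals. Let $U$ be a small
enough dense open subset of $\mathbb P^1$, over which $A$ is an ordinary
abelian scheme, and let $\sM$ be the contravariant Dieudonn\'e
$F$-isocrystal of $A$ on~$U$. Unit-root $F$-isocrystals correspond to
$p$-adic representations of $\pi_1(U)$~\cite{crew87}, and the unit-root
part of $\sM$ corresponds to~$V^*$. We call an object overconvergent if
it comes from the overconvergent category; the forgetful functor is fully
faithful~\cite{ked04}.
\begin{itemize}
\item[(I)] We have $\End(A[p^\infty])\otimes\QQ=D$
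\cite[Theorem~2.6]{dejong98}. The object $\sM$ is overconvergent, is
semisimple as such, and has endomorphism algebra $D^{\mathrm{op}}$
\cite[Theorems 1.1 and~1.2]{pal22}. Thus every overconvergent subobject
of $\sM^{\oplus n}$ is the image of an idempotent matrix over~$D$.
\item[(II)] Let $\sN$ be a non-zero subobject of an overconvergent
$F$-isocrystal with constant slopes, and let $\overline\sN$ be the
smallest overconvergent subobject containing it. Then $\sN$ and
$\overline\sN$ have the same part of minimal slope
\cite[Theorem~1.2.2]{dadd23}; for curves see also~\cite{tsuzuki23}.
\item[(III)] For $x\in M$, the Dieudonn\'e module of the $1$-motive
of~$x$ is an extension $0\to\mathbf 1\to\sM_x\to\sM\to0$. It is
overconvergent, and it splits only if $x=0$ \cite[\S\S2--4]{ambrosi23}.
Its unit-root part is dual to the pull-back of (\ref{eqn:Y}) by~$x$.
\end{itemize}
The next lemma is essentially contained in \cite{dadd23}
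and~\cite{ambrosi23}, and the argument for (b) is Ambrosi's.

\begin{lem} \label{lem:tate}
\textup{(a)} The $G$-module $V$ is semisimple, and $\End_G(V)=eD$.

\textup{(b)} If $x\in M$ has a $G$-invariant lift to~$Y$, then $ex=0$.
\end{lem}

\begin{proof}
(a) A $G$-stable subspace of $V^*\oplus V^*$ corresponds to a unit-root
subobject $\sN$ of $\sM^{\oplus2}$. By (II) it is the unit-root part
of~$\overline\sN$, so by (I) it is the image of an idempotent matrix
over~$D$. This proves semisimplicity. It also shows that the commutant of
$D$ preserves the graph of any $\beta\in\End_G(V^*)$, and so commutes
with~$\beta$. By the double commutant theorem $\beta$ comes from~$D$.

(b) The hypothesis gives a decomposition $\mathbf 1\oplus\sN$ of the
unit-root part of~$\sM_x$. By (II) and (III), $\overline\sN$ has
unit-root part~$\sN$, so it meets $\mathbf 1$ trivially. It therefore
maps isomorphically onto an overconvergent subobject of~$\sM$, which is
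the image of an idempotent $\epsilon\in D$. The extension splits over
this subobject, so $\epsilon x=0$. The subobject contains the unit-root
part of~$\sM$, so $\epsilon$ acts as the identity on~$V$. Hence
$e\epsilon=e$ and $ex=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kummer}]
The group of translations is connected, so it is enough to treat $G$
itself. Let $\mathbf G$ be the Zariski closure and $N=\mathbf G\cap\vec
X$, a $G$-stable linear subspace. By Lemma~\ref{lem:tate}(a), $\vec X$ is
a faithful semisimple representation of $\mathbf G/N$. This group is
therefore reductive, and it has a fixed point on~$X/N$.

Suppose $N\neq\vec X$. Every simple constituent of $\vec X$ embeds
in~$V$, so we get an equivariant affine map $a\colon X\to V$ with
non-zero linear part. By semisimplicity this linear part extends to a
$G$-map $\Hom_{\QQ_p}(M,V)\to V$. By Lemma~\ref{lem:tate}(a) it has the
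form $\phi\mapsto\sum\alpha_i\phi(P_i)$ with $\alpha_i\in D$ and
$P_i\in M$. On $\vec X$ this is $\phi\mapsto\phi(x)$, where
$x=\sum\alpha_iP_i$. Now $s(x)-a(s)$ does not depend on $s\in X$, so it
is a $G$-invariant lift of~$x$. Lemma~\ref{lem:tate}(b) gives
$\phi(x)=\phi(ex)=0$ for all $\phi\in\vec X$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:avg}]
The affine group acts on the finite-dimensional space of polynomial
functions of degree at most $d$ on~$X$. The linear span of the operators
coming from $G'$ is Zariski closed, so it contains translation by~$\phi$.
Thus there are finitely many $c_i\in\QQ_p$ and $\gamma_i\in G'$,
independent of $F$ and~$s$, with
$$
  F(s+\phi)=\sum c_iF(\gamma_is)=\sum c_i\gamma_iF(s).
$$
The constant functions show that $\sum c_i=1$. This proves (a) and~(b).
For (c), let $d$ be the exact degree of~$F$, and choose $\phi$ at which
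the leading form $F_d$ is non-zero. Then
$$
  d!\,F_d(\phi)=\sum_{j=0}^d(-1)^{d-j}\binom djF(s+j\phi)
$$
for all~$s$, and we apply~(b).
\end{proof}

We also need to control the left kernel of $H$ on $Y\times V$. Compare
the results on separable torsion in~\cite{dadd23}.

\begin{lem} \label{lem:kernel}
We have $(1-e)(1-e^\dagger)=0$. If $y\in Y$ and $H(y,V)=0$, then
$e^\dagger y=0$.
\end{lem}

\begin{proof}
We work with $p$-divisible groups up to isogeny. For a central idempotent
$\epsilon\in D$, the Cartier dual of $\epsilon A[p^\infty]$ is
$\epsilon^\dagger A[p^\infty]$. For $\epsilon=(1-e)(1-e^\dagger)$ this
group is ordinary, connected and self-dual, hence zero. This is the first
assertion.

By Proposition~\ref{prop:H}(c) it remains to show that $e^\dagger
Y^\sep=0$. The $D[G]$-module $Y^\sep\cap V=T_pA(k^\sep)\otimes\QQ$ is, by
Lemma~\ref{lem:tate}(a), a sum of spaces $\epsilon V\neq0$ with
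$\epsilon$ a primitive central idempotent. For such an $\epsilon$ the
separable points split the connected-\'etale sequence of $\epsilon
A[p^\infty]$ over~$k$. The projector onto the \'etale factor commutes
with all endomorphisms. By (I) it is a non-zero central idempotent of the
simple algebra~$\epsilon D$, so it equals~$\epsilon$. Thus $\epsilon
A[p^\infty]$ is \'etale and its dual is connected, which means that
$\epsilon^\dagger e=0$. We conclude that $e^\dagger Y^\sep\cap V=0$.

It follows that $e^\dagger Y^\sep$ embeds in~$M$, so $G$ acts trivially
on it. Let $(y_n)$ be an element of it lying in $T_p(A(k^\sep)/A(k))$.
For $\gamma\in G$ the point $\gamma y_n-y_n$ lies in the finite group
$A(k)[p^\infty]$. If $p^m$ kills this group, then $p^my_n$ is separable
and $G$-invariant, so it lies in~$A(k)$. Hence $(y_n)=0$ in~$Y$.
\end{proof}

\section{Independence of $v$-adic heights} \label{sec:indep}

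We fix a norm on each finite-dimensional $\QQ_p$-vector space that does
not already have one.

\begin{thm} \label{thm:indep}
\textup{(a)} There is a constant $c$ such that, for every finite ordinary
place $v$ and every non-zero $\xi\in S_p$,
$$
  \ord_v\bigl(\hgt{\xi}_v-1\bigr)\leq c\,\|\xi\|^{-1}.
$$

\textup{(b)} Let $\xi_1,\dots,\xi_n$ be a basis of~$S$. At every ordinary
place~$v$, finite or not, $\hgt{\xi_1}_v,\dots,\hgt{\xi_n}_v$ are
algebraically independent over~$\overline k$.
\end{thm}

The N\'eron-Tate pairing is a linear form on~$S_p$, so (a)
implies~(\ref{eqn:liou}). Replacing $\xi$ by $p\xi$ multiplies both sides
of (a) by~$p$, so the exponent cannot be improved.

For $\xi\in S_p$ and $s\in X$, let $H_\xi(s)\in\sV$ be the value at $\xi$
of the linear map $P\cdot Q\mapsto H(sP,sQ)$. Then
$H_\xi\colon X\to\sV$ is an equivariant polynomial map of degree at
most~$2$, and $\iota_vH_\xi(s_v)=\hgt{\xi}_v$ whenever the right side is
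defined.

\begin{prop} \label{prop:orbit}
\textup{(a)} For $\xi\neq0$ and $s\in X$, the $G$-orbit of $H_\xi(s)$ is
infinite.

\textup{(b)} There is $c>0$ with $\|H_\xi(s)\|\geq c\,\|\xi\|$ for all
$\xi\in S_p$ and $s\in X$.
\end{prop}

\begin{proof}
Write $M=\bigoplus_jDm_j$, where $m_j$ has annihilator $D(1-\epsilon_j)$
for an idempotent~$\epsilon_j$. For $a\in V$, let $\phi_{j,a}\in\vec X$
send $m_j$ to $\epsilon_ja$ and the other $m_i$ to zero. Let $a$ run
through a fixed basis of~$V$, and put
$$
  \Delta=\max_{j,a}
  \bigl\|H_\xi(s+\phi_{j,a})-H_\xi(s-\phi_{j,a})\bigr\|.
$$
We claim that $\|\xi\|\ll\Delta$, with an implied constant independent of
$s$ and~$\xi$. Parts (a) and (b) then follow from the corresponding parts
of Corollary~\ref{cor:avg}.

Let $\widetilde S$ be the quotient of $M\otimes M$ by the relations
$\alpha x\otimes y=x\otimes\alpha^\dagger y$. The rule
$P\cdot Q\mapsto P\otimes Q+Q\otimes P$ defines an injection
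$\xi\mapsto\tilde\xi$ of $S_p$ into~$\widetilde S$. We can write
$\tilde\xi=\sum x_j\otimes m_j$ with $x_j=\epsilon_j^\dagger x_j$, and
then
$$
  H_\xi(s+\phi_{j,a})-H_\xi(s-\phi_{j,a})
  =2H(sx_j,\epsilon_ja)=2H(sx_j,a).
$$
By Lemma~\ref{lem:kernel} the linear map $y\mapsto e^\dagger y$ on $Y$
factors through $y\mapsto(H(y,a))_a$. Hence $\|e^\dagger
sx_j\|\ll\Delta$. Projecting to $M$ gives $\|e^\dagger x_j\|\ll\Delta$,
and so $\|(e^\dagger\otimes1)\tilde\xi\|\ll\Delta$. Interchanging the two
factors fixes $\tilde\xi$ and carries $(e^\dagger\otimes1)\tilde\xi$ to
$(1\otimes e^\dagger)\tilde\xi=(e\otimes1)\tilde\xi$, so the latter is
also $\ll\Delta$. The claim follows because $1=e+(1-e)e^\dagger$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indep}]
(a) Write $H_\xi(s_v)=p^mx$ with $\|x\|=1$. By
Proposition~\ref{prop:orbit}(b), $p^m\ll\|\xi\|^{-1}$. We have
$\hgt{\xi}_v=u^{p^m}$, where $u\in U^1(k_v)$ has class $\iota_vx$ and is
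not a $p$-th power. The logarithmic derivative defines a homomorphism
$L^0\to k^\sep$ with kernel~$pL^0$, and this has finite image on the
lattice $\sV\cap L^0$. So $u'/u$ is the image under $\iota_v$ of one of
finitely many non-zero algebraic functions, which are independent of $v$
and~$\xi$. Hence $\ord_v(u-1)\leq1+\ord_v(u'/u)$ is bounded. Finally
$\ord_v(\hgt{\xi}_v-1)=p^m\ord_v(u-1)$.

(b) We use a shortest relation, in the manner of
Kolchin~\cite{kolchin68}. Deducing transcendence in characteristic $p$
from a Galois action goes back to Voloch's treatment of the Tate
period~\cite{voloch96}. We suppress~$\iota_v$. After scaling the $\xi_i$
we may assume that $H_{\xi_i}(s_v)\in L^0$ and that $\hgt{\xi_i}_v$ is
represented by $h_i\in k_v^\times$. If the $h_i$ are algebraically
dependent, choose a relation $\sum_{j=0}^ma_j\mu_j=0$ with $m$ minimal,
where $a_j\in(k^\sep)^\times$ and the $\mu_j$ are distinct Laurent
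monomials in the~$h_i$. We may take $a_0=\mu_0=1$, and then $m\geq1$.

Fix a power $Q$ of~$p$. Since the class of $\mu_j$ comes from~$L^0$, we
can write $a_j\mu_j=b_jz_j^Q$ with $b_j\in k^\sep$, $z_j\in k_v^\sep$ and
$b_0=z_0=1$. Expand $b_j=\sum_{0\leq i<Q}b_{ji}^Qt^i$ with
$b_{ji}\in k^\sep$. As $t$ is a $p$-basis of~$k_v^\sep$, we get
$\sum_jb_{ji}^Qz_j^Q=0$ for each~$i$. For $i>0$ this is a relation among
the $\mu_j$ which omits~$\mu_0$, so $b_{ji}=0$. Thus $a_1\mu_1$ is a
$Q$-th power in $k_v^\sep$ for every~$Q$. If $\xi\neq0$ corresponds
to~$\mu_1$, then $H_\xi(s_v)$ is the class of~$a_1^{-1}$. This class has
a finite $G$-orbit, contrary to Proposition~\ref{prop:orbit}(a).
\end{proof}

\section{The $p$-adic logarithm} \label{sec:log}

Let $R\supset\FF_p[t]$ be a domain which is free over $R^p$ with basis
$1,t,\dots,t^{p-1}$. The cases we need are $k^\sep$, $k_v^\sep$, and, for
$v$ finite, $\OO_v$ and~$R_v$. Let $R^\perf$ be its perfect closure,
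$\varphi$ the Frobenius of $W(R^\perf)$, and $T=[t]$. The $p$-basis
determines a lifting of~$R$ (see \cite[\S1.1]{bermes90}), namely
$$
  C(R)=\bigcap_{n\geq0}\bigl(W(R^{p^n})[T]+p^{n+1}W(R^\perf)\bigr).
$$
This subring is $p$-adically complete, stable under~$\varphi$, and
functorial in~$R$, and reduction identifies $C(R)/pC(R)$ with~$R$. It is
free over $\varphi C(R)$ with basis $1,T,\dots,T^{p-1}$. Following
Coleman~\cite{coleman79}, we let $\mathbf N\colon C(R)\to C(R)$ be the
norm to $\varphi C(R)$ followed by~$\varphi^{-1}$.

\begin{lem}[Coleman] \label{lem:coleman}
Each $u\in R^\times$ has a unique lift $\tilde u\in C(R)^\times$ fixed
by~$\mathbf N$. For any lift $\hat u$ we have
$\tilde u\equiv\mathbf N^n\hat u\pmod{p^{n+1}}$.
\end{lem}

\begin{proof}
The norm from $R$ to $R^p$ is the $p$-th power, so $\mathbf N$ is the
identity modulo~$p$. The traces of the basis elements are divisible
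by~$p$, so $\mathbf N$ maps $1+p^nC(R)$ into $1+p^{n+1}C(R)$ for
$n\geq1$. Thus $\mathbf N$ is a contraction on the lifts of~$u$.
\end{proof}

We define a homomorphism, functorial in~$R$, by
$$
  \Log\colon R^\times\to pW(R^\perf),\qquad
  \Log u=\log\bigl(\tilde u/[u]\bigr).
$$
It extends to the $p$-adic completion of~$R^\times$. For $v$ finite, we
let $\log_v$ be the composite of $\Log$ on $\OO_v^\times$ with the map
$W(\OO_v^\perf)\to W(\FF_v)$ induced by reduction, and we extend it
linearly to $U^1(k_v)\otimes\QQ$.

Let us check the description given in the introduction. A constant $c$
has lift~$[c]$. The lift of $\alpha-t$ is $[\alpha]-T$, since the norm of
this element is $[\alpha]^p-T^p$. Computing in $R_v$
gives~(\ref{eqn:logv}), and the case $\alpha=0$ shows that $\Log t=0$.
For continuity put $\varpi=T-[\theta_v]$. A unit congruent to $1$ modulo
$\pi_v^{p^m}$ has a lift in $1+\varphi^m(\varpi)C(\OO_v)$, and
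$\mathbf N^m$ carries this lift into $1+\varpi C(\OO_v)$. So $\log_v$ of
the unit is divisible by~$p^{m+1}$.

Now take $R=k^\sep$, and put $C=C(k^\sep)$ and
$\Omega=W(\overline k)[1/p]$. Then $C[1/p]\subset\Omega$ are $p$-adically
valued fields, and the fixed field of $\varphi$ on $\Omega$ is~$\QQ_p$.
We have a $G$-equivariant linear map $\Log\colon L\to\Omega$. Since
$\varphi[u]=[u]^p$, it satisfies
\begin{equation} \label{eqn:mahler}
  (p-\varphi)\Log x=p\,\ell(x),\qquad\text{where }
  \ell(u)=\frac1p\log\frac{\tilde u^p}{\varphi\tilde u}\in C.
\end{equation}
For $x\in L^0$ let $z(x)\in k^\sep$ be the reduction of~$\ell(x)$. By
(\ref{eqn:mahler}),
\begin{equation} \label{eqn:red}
  p^{-1}\Log x\ \text{ reduces to }\ -z(x)^{1/p}\in\overline k .
\end{equation}

\begin{lem} \label{lem:z}
Let $x\in L$ with $x\notin\QQ_p\bt$. Then $\QQ_px+\QQ_p\bt$ contains an
element $x_1\in L^0$ with $z(x_1)'\neq0$. Moreover
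$\Log x\notin C[1/p]$.
\end{lem}

\begin{proof}
The intersection of this plane with $L^0$ has two-dimensional image in
$L^0/pL^0$. Choose $x_1$ in it which is represented modulo $p$ by some
$u\notin t^\ZZ(k^\sep)^{\times p}$. Each $C/p^nC$ is ind-\'etale over
$(\ZZ/p^n\ZZ)[T]$, so $\partial=T\,d/dT$ extends to~$C$, and
$\partial\varphi=p\varphi\partial$. Therefore
$\partial\ell(u)=(1-\varphi)(\partial\tilde u/\tilde u)$, which reduces
to
$$
  t\,z(x_1)'=(tu'/u)-(tu'/u)^p .
$$
If this were zero, then $tu'/u=j\in\FF_p$ and $u/t^j$ would be a $p$-th
power. So $z(x_1)'\neq0$, and $z(x_1)^{1/p}\notin k^\sep$. By
(\ref{eqn:red}), $\Log x_1\notin C[1/p]$. Finally $\Log x_1$ is a
multiple of $\Log x$, because $\Log\bt=0$.
\end{proof}

\begin{prop} \label{prop:logs}
If $\bt,x_1,\dots,x_n\in L$ are linearly independent over~$\QQ_p$, then
$\Log x_1,\dots,\Log x_n$ are algebraically independent over~$C[1/p]$.
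\end{prop}

\begin{proof}
The argument is a standard one in Mahler's method; see
\cite[Chapter~3]{nishioka96}. Put $y=(\Log x_i)_i$. By
(\ref{eqn:mahler}), $\varphi y=py+b$ with $b\in C[1/p]^n$. Order the
monomials in $Z=(Z_1,\dots,Z_n)$ by degree and then lexicographically.
Suppose there are non-zero polynomials over $C[1/p]$ vanishing at~$y$.
Let $\Phi$ be the monic one with least leading monomial, and let $d\geq1$
be its degree. Write $\Phi^\varphi$ for the result of applying $\varphi$
to its coefficients. Then $\Phi^\varphi(pZ+b)$ also vanishes at~$y$, so
minimality gives
$$
  \Phi^\varphi(pZ+b)=p^d\,\Phi(Z).
$$
Since the characteristic is zero, some partial derivative
$\Lambda=c_0+\sum c_iZ_i$ of $\Phi$ of order $d-1$ has degree exactly
one. It satisfies $\Lambda^\varphi(pZ+b)=p\Lambda(Z)$. Comparing linear
terms gives $c_1,\dots,c_n\in\QQ_p$. Evaluating at $y$ gives
$\varphi(\Lambda(y))=p\Lambda(y)$, so $\Lambda(y)=0$ because $\varphi$ is
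an isometry. Thus $\Log(\sum c_ix_i)=-c_0\in C[1/p]$, contrary to
Lemma~\ref{lem:z}.
\end{proof}

\section{Non-vanishing of regulators} \label{sec:reg}

For a finite ordinary place $v$ and points $P_1,\dots,P_r\in A(k)$, put
$$
  \Reg_v(P_1,\dots,P_r)=\det\bigl(\log_v\pair{P_i}{P_j}_v\bigr)
  \in W(\FF_v)[1/p].
$$

\begin{thm} \label{thm:reg}
Let $A/k$ be a polarized ordinary abelian variety. There is a finite set
of places~$\Sigma$, containing $\infty$ and the places that are not
ordinary, such that for any linearly independent
$P_1,\dots,P_r\in A(k)$,
$$
  \Reg_v(P_1,\dots,P_r)\neq0\qquad\text{for all }v\notin\Sigma.
$$
For given points, $\ord_p\Reg_v(P_1,\dots,P_r)$ is bounded above as $v$
varies outside~$\Sigma$.
\end{thm}

This is a special case of the following statement, in which
$\xi_1,\dots,\xi_n$ is a basis of~$S$.

\begin{thm} \label{thm:poly}
For each $d$ there is a finite set of places $\Sigma_d$ such that, for
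every non-zero $\Phi\in\QQ_p[Z_1,\dots,Z_n]$ of degree at most~$d$,
$$
  \inf_{v\notin\Sigma_d}\,
  \bigl|\Phi\bigl(\log_v\hgt{\xi_1}_v,\dots,\log_v\hgt{\xi_n}_v\bigr)
  \bigr|_p>0 .
$$
\end{thm}

The Witt vector that we have to specialize at $v$ depends on~$v$. The
next lemma shows that this does no harm.

\begin{lem} \label{lem:spec}
Let $\sU\subset\Omega$ be a finite-dimensional $\QQ_p$-subspace. For all
but finitely many~$v$, the following holds for every $y\in\sU$. If
$\iota_vy\in W(\OO_v^\perf)[1/p]$, then its image in $W(\FF_v)[1/p]$ has
the same absolute value as~$y$.
\end{lem}

\begin{proof}
The intersection $\sU\cap W(\overline k)$ is a lattice, so its image in
$\overline k$ is finite. Exclude $\infty$ and the places lying below a
zero or pole of a non-zero element of this image. By scaling we may
assume $|y|_p=1$. The Teichm\"uller expansion shows that
$\iota_vy\in W(\OO_v^\perf)$, and its zeroth component is a unit by the
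choice of~$v$. So its image in $W(\FF_v)$ is a unit.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:reg} and~\ref{thm:poly}]
Let $\sU\subset\Omega$ be the $\QQ_p$-span of the products of at most $d$
elements of $\Log\sV$. It is finite-dimensional and $G$-stable. Let
$\Sigma_d$ consist of the places that are not ordinary and those excluded
by Lemma~\ref{lem:spec}. Given~$\Phi$, define an equivariant polynomial
map $F\colon X\to\sU$ by
$$
  F(s)=\Phi\bigl(\Log H_{\xi_1}(s),\dots,\Log H_{\xi_n}(s)\bigr).
$$
Since $G$ fixes~$\bt$, Proposition~\ref{prop:orbit}(a) shows that $\bt$
and the $H_{\xi_i}(s)$ are linearly independent. So $F(s)\neq0$ by
Proposition~\ref{prop:logs}, and Corollary~\ref{cor:avg}(c) gives $c>0$
with $|F(s)|_p\geq c$ for all $s\in X$.

Let $v\notin\Sigma_d$. By Proposition~\ref{prop:H}(a) and the
functoriality of~$\Log$,
$$
  \iota_vF(s_v)=\Phi\bigl(\Log\hgt{\xi_1}_v,\dots,\Log\hgt{\xi_n}_v\bigr)
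  \in W(\OO_v^\perf)[1/p].
$$
Its image in $W(\FF_v)[1/p]$ is the number in Theorem~\ref{thm:poly},
which therefore has absolute value at least $c$ by Lemma~\ref{lem:spec}.

For Theorem~\ref{thm:reg}, take $\Sigma=\Sigma_d$ with $d$ the rank
of~$A(k)$. Write $P_i\cdot P_j=\sum_lc_{ijl}\xi_l$ in~$S$, and put
\begin{equation} \label{eqn:Phi}
  \Phi(Z)=\det\Bigl(\sum_lc_{ijl}Z_l\Bigr)_{i,j}.
\end{equation}
At the N\'eron-Tate heights of the $\xi_l$ this polynomial takes the
value $\det(\pair{P_i}{P_j}_\NT)>0$. So $\Phi\neq0$, and
Theorem~\ref{thm:poly} applies.
\end{proof}

\begin{rmk}
It matters that the logarithm is prescribed in advance. By
Theorem~\ref{thm:indep}(a) the space $S_p$ embeds in
$U^1(k_v)\otimes\QQ$, and $U^1(k_v)$ is a product of copies of~$\ZZ_p$.
Hence every linear form on $S_p$, whether or not the associated pairing
is degenerate, arises by composing $\hgt{\cdot}_v$ with some continuous
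homomorphism $U^1(k_v)\to\QQ_p$.
\end{rmk}

\section{Heights with values in $\QQ_p$} \label{sec:scalar}

For $f\in\FF_q[t]$ and $v$ finite, define
$\chi_{v,f}\colon\OO_v^\times\to\ZZ_p$ by
$$
  \chi_{v,f}(u)=\Tr_{W(\FF_v)/\ZZ_p}\bigl([f(\theta_v)]\log_vu\bigr).
$$
When it is non-zero, this character defines a $\ZZ_p$-extension of $k$
ramified only at~$v$. The simplest choice is $f=1$. If $q=p$ and $u$ is a
polynomial, then $\chi_{v,1}(u)$ is the $p$-adic logarithm of the
resultant of $\tilde\pi_v$ and~$\tilde u$.

\begin{thm} \label{thm:scalar}
There is an integer~$d_0$, depending only on~$A$ and its polarization,
with the following property. Suppose that either
\begin{enumerate}
\item $\deg f\geq d_0$, or
\item $f=1$, $p$ is odd, and $A$ is an elliptic curve with
$j(A)\notin\FF_q[t,t^{-1}]$.
\end{enumerate}
Then for linearly independent $P_1,\dots,P_r\in A(k)$, the set of places
$v$ with $\det\bigl(\chi_{v,f}\pair{P_i}{P_j}_v\bigr)\neq0$ has Dirichlet
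density one.
\end{thm}

We shall express these heights in terms of Frobenius elements. The map
$\varphi-1$ is surjective on $W(\overline k)$ with kernel~$\ZZ_p$, so
$$
  \sW=\{y\in\Omega:(\varphi-1)y\in[f]\Log\sV\}
$$
is a finite-dimensional continuous representation of~$G$. Choose a linear
map $x\mapsto y_x$ from $\sV$ to $\sW$ with $(\varphi-1)y_x=[f]\Log x$.
If $\gamma\in G$ fixes~$x$, then
$$
  \kappa(\gamma,x)=(\gamma-1)y_x
$$
lies in $\QQ_p$ and does not depend on the choice of~$y_x$. It is linear
in $x$ and additive in~$\gamma$. Let $G_0$ be the kernel of the action of
$G$ on~$Y$. It fixes~$\sV$, and we put
$$
  \sV_0=\{x\in\sV:\kappa(\tau,x)=0\text{ for all }\tau\in G_0\}.
$$
This is a $G$-stable subspace containing~$\bt$.

\begin{lem} \label{lem:V0}
There is $d_0$ such that, in both cases of Theorem~\ref{thm:scalar},
$H_\xi(s)\notin\sV_0$ for all $s\in X$ and all non-zero $\xi\in S_p$.
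\end{lem}

\begin{proof}
(a) By Proposition~\ref{prop:orbit}(a) it is enough to bound $\deg f$
under the assumption that $f\neq0$ and $\sV_0\neq\QQ_p\bt$.
Lemma~\ref{lem:z} then gives $x\in\sV_0\cap L^0$ such that $z=z(x)$ has
$z'\neq0$. This $z$ belongs to the finite set $z(\sV\cap L^0)$, which
does not depend on~$f$. A solution in $W(\overline k)$ of
$(\varphi-1)y=[f]\,p^{-1}\Log x$ is fixed by~$G_0$. Reducing it, taking
$p$-th powers and using~(\ref{eqn:red}), we find $\eta\in k^\sep$ fixed
by $G_0$ with
$$
  \eta^p-\eta=f^pz .
$$
The degree of $\eta$ over $k$ is bounded independently of~$f$. The group
$G/G_0$ is a compact $p$-adic Lie group, so it is topologically finitely
generated and has only finitely many open subgroups of given index. Hence
$\eta$ lies in a finite separable extension $K'/k$ independent of~$f$.

Differentiating gives $\eta'=-f^pz'$, that is,
$$
  \eta'/\eta=-(z'/z)(\eta^{p-1}-1).
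$$
Fix a place of $K'$ above~$\infty$. Logarithmic derivatives of elements
of $K'^\times$ have poles of bounded order there. Since $z'\neq0$, the
same is true of~$\eta$, and hence of~$f$.

(b) Here $D=\QQ_p$ and $\dim V=1$. Suppose $H_\xi(s)\in\sV_0$. By
Corollary~\ref{cor:avg}(a), $\sV_0$ contains
$$
  H_\xi(s+\phi)+H_\xi(s-\phi)-2H_\xi(s)=2H\bigl((\phi\otimes\phi)\xi\bigr)
$$
for every linear map $\phi\colon M\to V$. As $\xi$ is a non-zero
symmetric tensor, $\sV_0$ contains $H(V,V)$.

Let $w$ be a finite pole of $j(A)$ with $\theta_w\neq0$. Over a separable
extension $F/k_w$ of degree at most two, $A$ is the Tate curve with
period $q_w\in k_w$. The Frobenius isogeny in~(\ref{eqn:desc}) is then
induced by the $p^n$-th power on~$\GG_m$, and the descent class of the
torsion point $q_w^{1/p^n}$ is represented by $q_w^{1/p^n}$ itself. So
$q_w=\iota_wx$ for some $x\in H(V,V)$. All $p$-power division points of
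$A(F)$ are purely inseparable over~$F$, so $G_0$ contains an open
subgroup of the inertia group~$I_w$.

Write $q_w=(\theta_w-t)^mu$ with $m>0$ and $u\in\OO_w^\times$. The
equation $(\varphi-1)y=\Log u$ can be solved in $W(R_w^\perf)$, which is
fixed by~$I_w$. On the other hand, as $p$ is odd, the lift
$[\theta_w]-T$ gives
$$
  z(\theta_w-t)=-\theta_w^{p-1}(t-\theta_w)^{1-p}+\text{higher terms}.
$$
The order of this pole is prime to~$p$. By~(\ref{eqn:red}), $I_w$
therefore acts on a solution of $(\varphi-1)y=p^{-1}\Log(\theta_w-t)$
through a surjection onto~$\ZZ_p$. So $\kappa(\cdot,x)$ is non-zero on
every open subgroup of~$I_w$, which contradicts $x\in\sV_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scalar}]
Let $\Gamma\supset\Gamma_0$ be the images of $G\supset G_0$ in
$\GL(Y)\times\GL(\sW)$. Let $\Gamma^*\subset\Gamma$ be the open set of
elements which do not have the eigenvalue $1$ on~$V$. Each
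$\gamma\in\Gamma^*$ has a unique fixed point $s_\gamma\in X$, and we
define a linear form on $S_p$ by
$$
  \beta_\gamma(\xi)=\kappa\bigl(\gamma,H_\xi(s_\gamma)\bigr).
$$
It depends continuously on~$\gamma$, and only on its conjugacy class.

Let $v$ be a finite place of good ordinary reduction. The map $\varphi-1$
is surjective on $W(R_v^\perf)$, so Proposition~\ref{prop:H}(b) gives
$\iota_v\sW\subset W(R_v^\perf)[1/p]$. Thus $\Gamma$ is unramified
at~$v$. Let $\gamma$ be the arithmetic Frobenius. It lies in~$\Gamma^*$
because $A(\FF_v)$ is finite, and $s_\gamma=s_v$ by
Proposition~\ref{prop:H}(a). For $x=H_\xi(s_v)$, let $y_0$ be the image
of $\iota_vy_x$ in $W(\overline\FF_v)[1/p]$. On this field $\gamma$ acts
as~$\varphi^m$ with $m=[\FF_v:\FF_p]$, so
$$
  \beta_\gamma(\xi)=(\varphi^m-1)y_0
  =\sum_{i=0}^{m-1}\varphi^i(\varphi-1)y_0=\chi_{v,f}\hgt{\xi}_v .
$$

Regard the non-zero polynomial $\Phi$ of (\ref{eqn:Phi}) as a function on
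the dual space~$S_p^*$, and consider the closed, conjugation-invariant
set
$$
  (\Gamma\setminus\Gamma^*)\cup
  \{\gamma\in\Gamma^*:\Phi(\beta_\gamma)=0\}.
$$
By the Chebotarev theorem for the finite quotients of~$\Gamma$, it is
enough to show that this set has Haar measure zero. The first piece is
the zero set of an analytic function on the $p$-adic Lie group~$\Gamma$.
It has empty interior because Frobenius elements are dense, so it has
measure zero \cite[\S5.2]{serre12}. For the second piece, let
$\gamma\in\Gamma^*$ and $\tau\in\Gamma_0$. Then
$s_{\gamma\tau}=s_\gamma$ and
$$
  \beta_{\gamma\tau}(\xi)=\beta_\gamma(\xi)
  +\kappa\bigl(\tau,H_\xi(s_\gamma)\bigr).
$$
By Lemma~\ref{lem:V0}, $\tau\mapsto\beta_{\gamma\tau}-\beta_\gamma$ is a
continuous homomorphism from $\Gamma_0$ onto a lattice of full rank
in~$S_p^*$. The zeros of $\Phi$ have measure zero in any translate of
such a lattice. So the second piece meets each coset $\gamma\Gamma_0$ in
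a null set, and Fubini's theorem completes the proof.
\end{proof}

\section{An example} \label{sec:exmp}

We return to the curve $E/\FF_3(t)$ of \cite[\S9]{pap00},
$$
  y^2=x^3+(t^2-1)x^2+(t-1)^2(t^2-t-1)^2,
$$
with the two independent points $P$ and $Q$ given there. Its
$j$-invariant is
$$
  j=-\frac{(t+1)^3(t-1)}{(t^2-t-1)^2}.
$$
This is not constant, so $\End(E)=\ZZ$ and
$S=\mathrm{Sym}^2(E(k)\otimes\QQ)$. By Theorem~\ref{thm:indep}, the three
heights $\pair{P}{P}_v$, $\pair{P}{Q}_v$ and $\pair{Q}{Q}_v$ are
algebraically independent at each ordinary place. In particular the
series computed in~\cite{pap00} at $t=0$ and at $\infty$ are
transcendental. This includes the $t$-adic height of~$30P$, a point which
fails the hypothesis used there.

Theorem~\ref{thm:reg} shows that
$$
  \log_v\pair{P}{P}_v\cdot\log_v\pair{Q}{Q}_v
  -\bigl(\log_v\pair{P}{Q}_v\bigr)^2
$$
is bounded away from zero $3$-adically once finitely many $v$ are
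removed. Finally, $j$ has a pole at the prime $t^2-t-1$, so
Theorem~\ref{thm:scalar}(b) applies. For a set of places $v$ of density
one, the $\QQ_3$-valued pairing $\Tr\log_v\pair{\cdot}{\cdot}_v$ is
non-degenerate on $E(k)\otimes\QQ_3$.

\end{document}
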